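\documentclass[11pt]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{d^{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of a Hopf theorem]{An elementary proof of the Hopf theorem \\ for non-constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gálvez and Mira proved that an immersed sphere in a three-dimensional metric Lie group whose Gauss map is a diffeomorphism is determined, among all immersed spheres and up to left translation, by its mean curvature as a function of the normal. We give a short proof based on the Maurer-Cartan equation and the theorems of Stokes and Gauss-Bonnet. It uses no conformal parameters, no local theory of elliptic equations and no indices of line fields.
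\end{abstract}

\maketitle

\section{Introduction}

In 1956, A.D. Alexandrov \cite{A} conjectured that if a strictly convex sphere in $\R^3$ satisfies an elliptic relation between its principal curvatures and its unit normal, then its translations are the only immersed spheres that satisfy this relation. The mean curvature case was settled by Gálvez and Mira in \cite{GM1}, and it is the subject of this note.

Throughout, surfaces are connected, oriented by a unit normal, and of class $C^3$, as in \cite{GM1}. A \emph{sphere} is a compact surface of genus zero, and \emph{strictly convex} means of positive curvature.

\begin{definition}\label{pmc}
\emph{Let $\cH$ be a real function on $\Sp^2$. A surface with Gauss map $\nu$ and mean curvature $H$ has \emph{prescribed mean curvature} $\cH$ if $H=\cH\circ\nu$.}
\end{definition}

\begin{theorem}[\cite{GM1}]\label{mainr3}
If a strictly convex sphere $S\subset\R^3$ has prescribed mean curvature $\cH$, then every immersed sphere in $\R^3$ with prescribed mean curvature $\cH$ is a translation of $S$.
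\end{theorem}

For constant $\cH$ this is Hopf's theorem \cite{Ho}. By a theorem of B. Guan and P. Guan \cite{GG}, every positive even $\cH\in C^2(\Sp^2)$ is the prescribed mean curvature of some strictly convex sphere. Hence:

\begin{corollary}[\cite{GM1}]
For each positive even $\cH\in C^2(\Sp^2)$, there is exactly one immersed sphere in $\R^3$ with prescribed mean curvature $\cH$, up to translation.
\end{corollary}

The main result of \cite{GM1} is a version of Theorem \ref{mainr3} in which $\R^3$ is replaced by any three-dimensional Lie group with a left invariant metric. We prove it in full as Theorem \ref{main} below.

The original proof, which builds on the constant mean curvature arguments of \cite{DM,MMPR}, goes through the classification of these groups, a Weierstrass type representation and an explicit quadratic differential. A second proof, for smooth surfaces and much more general equations, was given by Gálvez and Mira in \cite{GM2}, where the full conjecture is also solved; it rests on Bers' theorem \cite{Be} about the local expansion of solutions to elliptic equations. A further extension in $\R^3$, by Gálvez, Mira and Tassi \cite{GMT}, rests on the Bers-Nirenberg representation. All three proofs use elliptic theory to show that the zeros of a certain tensor are isolated, then determine the sign of their indices, and finally apply the Poincaré-Hopf theorem.

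Our proof needs no information about those zeros. It has two steps. Subtracting the Maurer-Cartan equations of the two spheres shows that the difference $\sigma$ of their shape operators satisfies the Codazzi equation up to an error of order $|\sigma|$. One integration by parts then shows that $\sigma=0$.

Section \ref{sec2} fixes the notation for surfaces in metric Lie groups. Section \ref{sec3} contains the integration by parts, and Section \ref{sec4} the proof of the theorem. In Section \ref{sec5} we comment on the hypotheses.

Several ingredients come from earlier work. The tensor $\sigma$ is the one used in \cite{GM2}. In $\R^3$, our form $\theta$ is the differential of the difference of the position vectors at points with equal normals, a classical device for convex surfaces. The statement of Lemma \ref{van} is known, in terms of quadratic differentials satisfying a Cauchy-Riemann inequality; see \cite{ET,ADT}, and \cite{AR} for a recent proof by the similarity principle and the index formula. The proof given here combines the idea of the Bochner-Kodaira vanishing theorem with a logarithmic estimate in the manner of Moser \cite{Mo}. An integral approach to Hopf's theorem in space forms appears in \cite{CRV}. Our contribution is the derivation of the inequality for $\sigma$ from the Maurer-Cartan equation, together with this direct proof of the lemma.

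\section{Surfaces in metric Lie groups}\label{sec2}

Let $X$ be a \emph{metric Lie group}, that is, a three-dimensional Lie group with a left invariant Riemannian metric. We write $l_a$ for left translation by $a\in X$, $\g=T_eX$ for the Lie algebra, and $\Sp^2$ for the unit sphere of $\g$. The Levi-Civita connection $\overline\nabla$ of $X$ preserves left invariant vector fields, so it defines a bilinear map $\Gamma:\g\times\g\to\g$, $\Gamma(x,y)=\overline\nabla_xy$.

\subsection{The Maurer-Cartan form}

A $C^2$ map $f:\Sigma\to X$ from a surface, not necessarily an immersion, has an associated $\g$-valued $1$-form $\omega_f=(dl_f)^{-1}\circ df$ of class $C^1$. It satisfies the Maurer-Cartan equation
\begin{equation}\label{mc}
d\omega_f(v,w)=-[\omega_f(v),\omega_f(w)].
\end{equation}
Brackets always denote the Lie bracket of $\g$. If $\omega_f=\omega_h$ for two such maps, then $fh^{-1}$ has zero differential, and so $f=l_a\circ h$ for some $a\in X$.

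\subsection{The Gauss map}

Let $\psi:\Sigma\to X$ be an immersed surface with unit normal $N$. Its \emph{Gauss map} $\nu:\Sigma\to\Sp^2$ is defined by $N=dl_\psi(\nu)$. With this notion, Definition \ref{pmc} makes sense in $X$.

At each $p\in\Sigma$, the form $\omega_\psi$ is a linear isometry from $T_p\Sigma$ onto $\nu(p)^\perp=T_{\nu(p)}\Sp^2$. \emph{We always identify these planes by means of $\omega_\psi$.} Thus, tangent vector fields are functions $y:\Sigma\to\g$ orthogonal to $\nu$, and fields of endomorphisms of $T\Sigma$ are $\g$-valued $1$-forms with values in $\nu^\perp$. In particular, $\omega_\psi$ is the identity $I$, and $d\nu$ is a field of endomorphisms.

By the Leibniz rule in a left invariant frame, the shape operator $A=-\overline\nabla N$ and the Levi-Civita connection $\nabla$ of $\Sigma$ are given by
\begin{equation}\label{wein}
Av=-d\nu(v)-\Gamma(v,\nu),\qquad \nabla_vy=\big(dy(v)+\Gamma(v,y)\big)^\top,
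\end{equation}
where $\top$ is the orthogonal projection onto $\nu^\perp$. The mean curvature is $H=\frac12\,\mathrm{trace}\,A$.

For a $C^1$ field of endomorphisms $T$ on any Riemannian surface, put
$$\dn T(v,w)=(\nabla_vT)w-(\nabla_wT)v.$$
We write $|T|$ for the operator norm, and $|\dn T|=|\dn T(e_1,e_2)|$ for any orthonormal basis $e_1,e_2$. For a surface in $X$, applying \eqref{wein} to coordinate vector fields gives
\begin{equation}\label{cod}
\dn T(v,w)=\big(dT(v,w)+\Gamma(v,Tw)-\Gamma(w,Tv)\big)^\top,
\end{equation}
where $dT$ is the exterior derivative of the $\g$-valued $1$-form $T$.

\section{A vanishing lemma on the sphere}\label{sec3}

\begin{lemma}\label{van}
Let $\Sigma$ be a sphere with a $C^2$ Riemannian metric, and let $\sigma$ be a $C^1$ field of self-adjoint, traceless endomorphisms of $T\Sigma$. If $|\dn\sigma|\leq C|\sigma|$ for some constant $C$, then $\sigma\equiv0$.
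\end{lemma}

\begin{proof}
Let $K$ and $da$ be the Gaussian curvature and the area form. There is a smooth $1$-form $\beta$ on $\Sigma$ such that
$$\Omega:=K\,da-d\beta>0 \quad\text{everywhere.}$$
Indeed, by Gauss-Bonnet the mean value $K_0$ of $K$ is positive. The form $(K-K_0)\,da$ has zero integral, so it is a uniform limit of smooth $2$-forms with zero integral, and these are exact.

Suppose that the open set $U=\{\sigma\neq0\}$ is not empty. On $U$ the eigenvalues of $\sigma$ are $\pm\lambda$, where $\lambda=|\sigma|$, and $u=\log\lambda$ is of class $C^1$. Locally on $U$ there is a positive orthonormal $C^1$ frame with $\sigma e_1=\lambda e_1$ and $\sigma e_2=-\lambda e_2$. It is unique up to a common sign, so the continuous $1$-form $\alpha=\langle\nabla e_1,e_2\rangle$ is defined on all of $U$. From $\nabla e_1=\alpha\, e_2$ and $\nabla e_2=-\alpha\, e_1$ we get
$$(\nabla\sigma)e_1=\lambda\,(du\,e_1+2\alpha\, e_2),\qquad (\nabla\sigma)e_2=\lambda\,(2\alpha\, e_1-du\,e_2),$$
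and therefore
$$\dn\sigma(e_1,e_2)=\lambda\big(2\alpha(e_1)-du(e_2)\big)e_1-\lambda\big(2\alpha(e_2)+du(e_1)\big)e_2.$$
The hypothesis thus says that $|2\alpha+*du|\leq C$, where $*du(e_1)=-du(e_2)$ and $*du(e_2)=du(e_1)$. Hence $\alpha+\beta+\frac12*du$ is bounded on $U$, say by $M$. Since $du\wedge *du=|du|^2da$, we obtain
\begin{equation}\label{square}
du\wedge(\alpha+\beta)\leq\Big(M|du|-\tfrac12|du|^2\Big)\,da\leq\tfrac12M^2\,da\qquad\text{on }U.
\end{equation}

On the other hand, the structure equation $d\alpha=-K\,da$ and Stokes' theorem give
\begin{equation}\label{stokes}
\int_U f\,\Omega=\int_U df\wedge(\alpha+\beta)\qquad\text{for all } f\in C^1_c(U).
\end{equation}
This holds although $\alpha$ is only continuous. By a partition of unity, we may assume that $f$ is supported in a small disk. There $\alpha=\alpha_0+d\vartheta$, where $\alpha_0$ is the connection form of a positive orthonormal $C^2$ frame and $\vartheta$ is the $C^1$ angle between the two frames. Then $d\alpha_0=-K\,da$ in the classical sense, and $\int df\wedge d\vartheta=0$ by smooth approximation of $\vartheta$.

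Fix a smooth function $\chi:\R\to\R$ with $\chi=0$ on $(-\infty,-2]$, $\chi(0)=1$ and $0\leq\chi'\leq1$. For $\ep>0$, the function $f=\chi(\ep u)$ is supported in the compact set $\{|\sigma|\geq e^{-2/\ep}\}\subset U$. By \eqref{stokes} and \eqref{square},
$$\int_U\chi(\ep u)\,\Omega=\ep\int_U\chi'(\ep u)\,du\wedge(\alpha+\beta)\leq\frac{\ep}{2}\,M^2\,\mathrm{Area}(\Sigma).$$
As $\ep\to0$, we have $0\leq\chi(\ep u)\to1$ at every point of $U$. Fatou's lemma gives $\int_U\Omega\leq0$, which contradicts $\Omega>0$.
\end{proof}

\section{Prescribed mean curvature spheres: proof of Theorem \ref{main}}\label{sec4}

\begin{theorem}[{\cite[Theorem 4.1]{GM1}}]\label{main}
Let $X$ be a metric Lie group, and let $\psi_0:S\to X$ and $\psi:\Sigma\to X$ be immersed spheres with the same prescribed mean curvature $\cH$. Suppose that the Gauss map $\nu_0:S\to\Sp^2$ of $\psi_0$ is a diffeomorphism.

Then $\Sigma$ is a left translation of $S$. More precisely, $\psi=l_a\circ\psi_0\circ\phi$ for some $a\in X$ and some diffeomorphism $\phi:\Sigma\to S$ that preserves the Gauss map.
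\end{theorem}

\begin{remark}
\emph{The Gauss map of a strictly convex sphere in $\R^3$ is a diffeomorphism, so Theorem \ref{mainr3} is the case $X=\R^3$.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the Gauss map of $\psi$, and consider the $C^2$ maps
$$\phi=\nu_0^{-1}\circ\nu:\Sigma\to S,\qquad h=\psi_0\circ\phi:\Sigma\to X.$$
For each $p\in\Sigma$, both $T_p\Sigma$ and $T_{\phi(p)}S$ are identified with the plane $\nu(p)^\perp$. So the following are all endomorphisms of $T_p\Sigma$: the differential $d\phi_p$, the differential $B$ of $\nu_0$ at $\phi(p)$, the shape operator $A$ of $\Sigma$ at $p$, and the shape operator $A_0$ of $S$ at $\phi(p)$. They are of class $C^1$ in $p$, because the immersions are $C^3$. Moreover, $B$ is invertible by hypothesis, and the chain rule gives $B\,d\phi=d\nu$ and $d\phi=\omega_h$. Define
$$\sigma=A-A_0,\qquad \theta=I-d\phi=\omega_\psi-\omega_h.$$

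\medskip

{\bf Claim 1:} \emph{$\sigma$ is self-adjoint and traceless, and $\sigma=B\theta$.}

\begin{proof}[Proof of Claim 1]
Both $A$ and $A_0$ are self-adjoint with trace $2\cH(\nu)$. When we subtract their expressions \eqref{wein}, the terms $\Gamma(\cdot,\nu)$ cancel. Hence $\sigma=B-d\nu=B(I-d\phi)$.
\end{proof}

{\bf Claim 2:} \emph{$|\dn\sigma|\leq C|\sigma|$ for some constant $C$.}

\begin{proof}[Proof of Claim 2]
Subtracting the equations \eqref{mc} for $\psi$ and $h$, and using $\omega_\psi(v)=v$ and $\omega_h(v)=v-\theta v$, we get
$$d\theta(v,w)=-[\theta v,w]-[v,\theta w]+[\theta v,\theta w].$$
Since $\Sigma$ is compact, $\theta$ is bounded. So this identity and \eqref{cod} give $|\dn\theta|\leq C_1|\theta|$ for some constant $C_1$. By Claim 1,
$$\dn\sigma(v,w)=(\nabla_vB)\,\theta w-(\nabla_wB)\,\theta v+B\,\dn\theta(v,w).$$
As $B$, $\nabla B$ and $B^{-1}$ are bounded, we conclude that $|\dn\sigma|\leq C_2|\theta|=C_2|B^{-1}\sigma|\leq C|\sigma|$.
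\end{proof}

By the two claims and Lemma \ref{van}, $\sigma\equiv0$, and therefore $\theta\equiv0$. This means that $\omega_\psi=\omega_h$, so $\psi=l_a\circ\psi_0\circ\phi$ for some $a\in X$. It also means that $d\phi=I$. Thus $\phi$ is a local diffeomorphism between spheres, hence a covering map, hence a diffeomorphism.
\end{proof}

\section{Final remarks}\label{sec5}

\subsection{The hypotheses}

The statement in \cite{GM1} assumes that $\cH$ is positive and of class $C^1$. Positivity plays no role above, and the regularity is automatic, since $\cH$ is the composition of $\nu_0^{-1}$ with the mean curvature of $S$. The assumption on $\nu_0$ is used to define $\phi$ and to invert $B$. It cannot be dropped, even for convex spheres in $\R^3$; see \cite[Section 5.1]{GM1}.

\subsection{Surfaces of higher genus}

Claims 1 and 2 hold for any compact surface $\Sigma$ with prescribed mean curvature $\cH$. Apart from the final covering argument, the genus enters only through the inequality $\int_\Sigma K\,da>0$ in Lemma \ref{van}. Wente's constant mean curvature tori \cite{W} show that both the lemma and the uniqueness statement fail in genus one. For genus $g\geq1$, Gálvez and Mira \cite{GM1} also bound by $4g-4$ the number of points where $\Sigma$ has second order contact with a left translation of $S$. That additional result relies on the local analysis of the zeros of $\sigma$, and we do not reprove it here.

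\begin{thebibliography}{MMPR}

\bibitem[ADT]{ADT} H. Alencar, M. do Carmo, R. Tribuzy, A theorem of Hopf and the Cauchy-Riemann inequality, \emph{Comm. Anal. Geom.} {\bf 15} (2007), 283--298.

\bibitem[AR]{AR} H. Alencar, H. Rosenberg, Spheres under a Cauchy-Riemann inequality in $E(\kappa,\tau)$, and non-CMC Hopf tori, preprint (2026), arXiv:2609.23227.

\bibitem[A]{A} A.D. Alexandrov, Uniqueness theorems for surfaces in the large, I, \emph{Vestnik Leningrad Univ.} {\bf 11} (1956), 5--17.

\bibitem[Be]{Be} L. Bers, Local behavior of solutions of general linear elliptic equations, \emph{Comm. Pure Appl. Math.} {\bf 8} (1955), 473--496.

\bibitem[CRV]{CRV} G. Catino, A. Roncoroni, L. Vezzoni, On the umbilic set of immersed surfaces in three-dimensional space forms, arXiv:1904.08145.

\bibitem[DM]{DM} B. Daniel, P. Mira, Existence and uniqueness of constant mean curvature spheres in ${\rm Sol}_3$, \emph{J. Reine Angew. Math.} {\bf 685} (2013), 1--32.

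\bibitem[ET]{ET} J.H. Eschenburg, R. Tribuzy, Conformal mappings of surfaces and Cauchy-Riemann inequalities, ICTP preprint, Trieste, 1987.

\bibitem[GM1]{GM1} J.A. Gálvez, P. Mira, A Hopf theorem for non-constant mean curvature and a conjecture of A.D. Alexandrov, \emph{Math. Ann.} {\bf 366} (2016), 909--928. Numbering refers to arXiv:1504.07419.

\bibitem[GM2]{GM2} J.A. Gálvez, P. Mira, Uniqueness of immersed spheres in three-manifolds, \emph{J. Differential Geom.} {\bf 116} (2020), 459--480; arXiv:1603.07153.

\bibitem[GMT]{GMT} J.A. Gálvez, P. Mira, M.P. Tassi, A quasiconformal Hopf soap bubble theorem, arXiv:2103.12665.

\bibitem[GG]{GG} B. Guan, P. Guan, Convex hypersurfaces of prescribed curvatures, \emph{Ann. of Math.} {\bf 156} (2002), 655--673.

\bibitem[Ho]{Ho} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. {\bf 1000}, Springer, 1983.

\bibitem[MMPR]{MMPR} W.H. Meeks III, P. Mira, J. Pérez, A. Ros, Constant mean curvature spheres in homogeneous three-spheres, \emph{J. Differential Geom.} {\bf 120} (2022), 307--343.

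\bibitem[Mo]{Mo} J. Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} {\bf 14} (1961), 577--591.

\bibitem[W]{W} H.C. Wente, Counterexample to a conjecture of H. Hopf, \emph{Pacific J. Math.} {\bf 121} (1986), 193--243.

\end{thebibliography}

\end{document}
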